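\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problemintro}{Problem}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\clspan}{\overline{span}}

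\title[Properly outer actions without separability]{Properly outer actions on nonseparable C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olesen and Pedersen proved that, on a separable C*-algebra, an automorphism that is properly outer in the sense of Elliott is freely acting in the sense of Kishimoto, and that a minimal properly outer action has a simple reduced crossed product. We show that both statements are false without separability, even for AF algebras of density character $\aleph_1$. The counterexamples come from a general result: after tensoring with the CAR algebra, every purely outer action of a countable group on a separable C*-algebra is Morita equivalent to a properly outer action. We deduce that proper outerness implies the ideal intersection property for all actions of a discrete group precisely when the group is torsion.
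\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A free minimal action of a discrete group on a compact space has a simple reduced crossed product. Much of the work on ideals in noncommutative crossed products is concerned with finding a condition that can replace freeness in this statement. In this paper, we determine the scope of one of the oldest candidates.

Following Elliott \cite[Definition~2.1]{Ell80}, an automorphism $\alpha$ of a C*-algebra $A$ is \emph{properly outer} if
\[ \|\alpha|_J - \Ad w\| = 2 \]
for every nonzero $\alpha$-invariant ideal $J \triangleleft A$ and every unitary $w$ in the multiplier algebra $M(J)$. Following Kishimoto \cite{Kis81,Kis82}, it is \emph{freely acting} if
\[ \inf\{\|x a \alpha(x)\| : x \in A_0,\ x \geq 0,\ \|x\| = 1\} = 0 \]
for every $a \in A$ and every nonzero hereditary subalgebra $A_0 \subseteq A$. An action $\alpha : \Gamma \curvearrowright A$ of a discrete group is said to have either property if $\alpha_g$ has it for all $g \ne e$.

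Freely acting automorphisms are always properly outer, and the two notions agree when $A$ is separable. Many recent papers even use the name ``properly outer'' for Kishimoto's notion (see the discussion in \cite[Section~2]{KM26}). We reserve it for Elliott's, and consider the following problem.

\begin{problemintro} \label{problem:main}
Let $\alpha : \Gamma \curvearrowright A$ be a properly outer action of a discrete group on an arbitrary C*-algebra.
\begin{enumerate}
\item Is $\alpha$ freely acting?
\item If $\alpha$ is minimal, is the reduced crossed product $A \rtimes_{\alpha,\lambda} \Gamma$ simple?
\end{enumerate}
\end{problemintro}

We will answer both questions in the negative. We first recall what is known.

In the separable setting, Elliott \cite{Ell80} gave a positive answer to (2) for AF algebras in 1980. Olesen and Pedersen then gave positive answers to both questions for all separable C*-algebras \cite[Theorems~6.6 and~7.2]{OP82}.

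Without separability, Kishimoto \cite{Kis81} gave positive answers when $A$ is simple, and his argument shows that a minimal freely acting action always has a simple reduced crossed product. Archbold and Spielberg \cite{AS94} reached the same conclusion for minimal actions that are topologically free on the spectrum of $A$, which is again a hypothesis that implies proper outerness. Hamana \cite{Ham85} showed that an automorphism is freely acting precisely when its extension to the injective envelope $I(A)$ has no inner part. To our knowledge, Problem~\ref{problem:main} has been open since \cite{OP82}. Accounts of the known implications can be found in \cite[Section~2]{KM18}, \cite{GU23} and \cite{PSZ23}.

Our first result shows that a properly outer automorphism can be as far as possible from freely acting. An automorphism is \emph{quasi-inner} if its extension to $I(A)$ is inner. By an \emph{AF algebra} we mean the closure of a directed union of finite dimensional C*-subalgebras.

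\begin{thmintro} \label{thm:quasi_inner}
There is a unital AF algebra $A$ of density character $\aleph_1$, acting irreducibly on a separable Hilbert space, and a quasi-inner automorphism $\alpha$ of $A$ such that $\alpha^n$ is properly outer for every $n \ne 0$. Furthermore, $A \rtimes_{\alpha,\lambda} \Z$ has a nonzero ideal that intersects $A$ trivially.
\end{thmintro}

Our second result shows that separability cannot be removed from the simplicity theorem of Olesen and Pedersen, or even from Elliott's original theorem.

\begin{thmintro} \label{thm:not_simple}
There is a minimal properly outer action $\alpha$ of the Baumslag--Solitar group $\Gamma = \Z[1/2] \rtimes \Z$ on a primitive AF algebra $A$ of density character $\aleph_1$ such that $A \rtimes_{\alpha,\lambda} \Gamma$ is not simple.
\end{thmintro}

Both results are proved in Section~\ref{sec:counterexamples}. They require no axioms beyond ZFC, and the density character is the smallest possible. The algebra in Theorem~\ref{thm:not_simple} is non-unital.

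The examples are obtained from a general theorem, proved in Section~\ref{sec:construction}. Recall from Rieffel \cite{Rie80} that an automorphism is \emph{purely outer} if it is not inner on any nonzero invariant ideal. This is strictly weaker than proper outerness, even for separable C*-algebras, as shown by an example of Elliott recorded in \cite[Section~2]{KM18}. However, once nonseparable algebras are allowed, the difference essentially disappears up to Morita equivalence. Throughout, $D$ denotes the CAR algebra.

\begin{thmintro} \label{thm:morita}
Let $\beta : \Gamma \curvearrowright B$ be an action of a countable discrete group on a separable C*-algebra. The following are equivalent.
\begin{enumerate}
\item The automorphism $\beta_g$ is purely outer for every $g \ne e$.
\item There is a properly outer action $\alpha : \Gamma \curvearrowright A$ and an invariant full projection $P \in M(A)$ such that the restriction of $\alpha$ to $PAP$ is conjugate to $\beta \otimes \id : \Gamma \curvearrowright B \otimes D$.
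\end{enumerate}
In this case, $A$ can be chosen to have density character at most $\aleph_1$ and to act faithfully on a separable Hilbert space.
\end{thmintro}

The main step in the proof is the construction of a Hilbert $B \otimes D$-module with very few adjointable operators. It is generated by $\aleph_1$ copies of $B \otimes D$, which overlap in a pattern given by a Luzin family and are twisted by unitaries from $B$. We show that, for any multiplier, all but countably many of its diagonal coefficients have one and the same limit at a fixed pure state of $D$, and that this limit intertwines $\beta_g$ with the identity. Pure outerness forces the limit to vanish.

The untwisted module is a variant of Li's Hilbert module without frames \cite{Li10} (see also \cite{AH26}), and the combinatorial input is due to Luzin \cite{Luz47}. Luzin families have been applied to C*-algebras by Bice and Koszmider \cite{BK17}, and noncommutative almost disjoint families were used by Ghasemi and Koszmider \cite{GK18} to produce an algebra with few multipliers.

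Our last two results, proved in Section~\ref{sec:positive}, describe when Elliott's condition is sufficient. The first determines the groups for which Problem~\ref{problem:main}(1) has a positive answer. An action has the \emph{intersection property} if every nonzero ideal of the reduced crossed product has nonzero intersection with the coefficient algebra.

\begin{thmintro} \label{thm:groups}
For a discrete group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item Every element of $\Gamma$ has finite order.
\item Every properly outer action of $\Gamma$ is freely acting.
\item Every properly outer action of $\Gamma$ has the intersection property.
\end{enumerate}
\end{thmintro}

The second is a modest extension of the equivalence proved by Olesen and Pedersen. We include it because it identifies the consequence of separability that fails in our examples.

\begin{thmintro} \label{thm:sigma_unital}
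Let $A$ be a C*-algebra in which every nonzero ideal contains a nonzero $\sigma$-unital ideal. Then an automorphism of $A$ is properly outer if and only if it is freely acting.
\end{thmintro}

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Actions and crossed products}

Ideals are closed and two-sided, and $\N = \{0,1,2,\ldots\}$. An ideal $J$ is invariant for an automorphism $\alpha$ if $\alpha(J) = J$. An action is \emph{minimal} if the only ideals that are invariant for the whole group are the trivial ones. We write $A^+$ for the minimal unitization of $A$, so that $A^+ = A$ if $A$ is unital.

For an action $\alpha : \Gamma \curvearrowright A$, we write $\lambda_g$ for the canonical unitary multipliers of $A \rtimes_{\alpha,\lambda} \Gamma$, and $E$ for the canonical faithful conditional expectation onto $A$. If $\Gamma$ is amenable, then every covariant representation integrates to a representation of $A \rtimes_{\alpha,\lambda} \Gamma$.

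\subsection{The injective envelope}
\label{sec:injective}

Let $I(A)$ denote Hamana's injective envelope of $A^+$. Every automorphism of $A$ extends uniquely to an automorphism of $I(A)$, for which we use the same symbol. We require the following facts.

\begin{enumerate}
\item[(I1)] An automorphism $\alpha$ of $A$ fails to be freely acting if and only if there is a nonzero $\alpha$-invariant central projection $p \in I(A)$ such that $\alpha$ is inner on $I(A)p$. See \cite[Theorem~2.1]{Kis82} and \cite[Section~7]{Ham85}, as well as \cite[Theorem~2.10]{KM18}.
\item[(I2)] If $A$ is prime, then the only elements of $I(A)$ that commute with $A$ are the scalars. See \cite[Corollary~4.3]{Ham79} and \cite[Theorems~6.3 and~7.1]{Ham81}.
\item[(I3)] Every nonzero ideal of $I(A) \rtimes_{\alpha,\lambda} \Gamma$ has nonzero intersection with $A^+ \rtimes_{\alpha,\lambda} \Gamma$. This holds because the former algebra lies in the injective envelope of the latter \cite[Theorem~3.4]{Ham85}.
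\end{enumerate}

\subsection{Proper outerness and pure outerness}

We will use two elementary facts. Both are well known, and we include proofs for convenience. The first is our method for verifying proper outerness.

\begin{lemma} \label{lem:distance}
Let $\alpha$ be an automorphism of a C*-algebra $J$ and let $w \in M(J)$ be a unitary. If
\[ \inf\{\|\alpha(x) w x\| : x \in J,\ x \geq 0,\ \|x\| = 1\} = 0, \]
then $\|\alpha - \Ad w\| = 2$.
\end{lemma}

\begin{proof}
Let $\gamma = \Ad w^* \circ \alpha$, so that $\|\alpha - \Ad w\| = \|\gamma - \id\|$. Given $\varepsilon > 0$, choose a positive element $x$ of norm one with $\|\gamma(x) x\| = \|\alpha(x) w x\| < \varepsilon$. Then also $\|\gamma^{-1}(x) x\| = \|x \gamma(x)\| < \varepsilon$. The element $y = x - \gamma^{-1}(x)$ is a difference of positive contractions, so $\|y\| \leq 1$. Hence
\[ \|\gamma - \id\| \geq \|(y - \gamma(y)) x\| = \|2x^2 - \gamma^{-1}(x) x - \gamma(x) x\| \geq 2 - 2\varepsilon. \qedhere \]
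\end{proof}

The second describes pure outerness in terms of intertwiners (cf.\ \cite[Section~1]{Rie80}).

\begin{lemma} \label{lem:intertwiner}
Let $\gamma$ be a purely outer automorphism of a C*-algebra $B$ and let $I \triangleleft B$ be a $\gamma$-invariant ideal. If $y \in M(I)$ satisfies $\gamma(b) y = y b$ for all $b \in I$, then $y = 0$.
\end{lemma}

\begin{proof}
Extend $\gamma$ to $M(I)$. By strict continuity, $\gamma(m) y = y m$ for all $m \in M(I)$. It follows that $z = y^*y$ and $z' = yy^*$ are central in $M(I)$. Since $z^2 = y^* z' y = z z' = y z y^* = (z')^2$, we have $z = z'$.

Taking $m = z$ and multiplying on the right by $y^*$ gives $\gamma(z) z = z^2$. Taking $m = \gamma^{-1}(z)$ and multiplying on the left by $y^*$ gives $z^2 = z \gamma^{-1}(z)$. Therefore $\gamma(z)^2 = \gamma(z) z = z^2$, so $\gamma(z) = z$. Thus $I_0 = \overline{zI} = \overline{|y|I} = \overline{yI}$ is a $\gamma$-invariant ideal.

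The map $|y| b \mapsto y b$ extends to a surjective right module map on $I_0$ that preserves the $I_0$-valued inner product, and hence defines a unitary $v \in M(I_0)$. As $|y|$ is central, $v b = \gamma(b) v$ for $b \in I_0$. So $\gamma$ is inner on $I_0$, which implies $I_0 = 0$ and $y = 0$.
\end{proof}

\section{Properly outer actions from purely outer actions}
\label{sec:construction}

This section contains the proof of Theorem~\ref{thm:morita}. Starting from an action on $B$, we will build an algebra $A$ out of uncountably many isometric copies of $B \otimes D$. The copies are indexed by functions $f_\mu : \N \to \N$, and two of them overlap over the $n$-th member of a fixed sequence of orthogonal projections in $D$ exactly when the corresponding functions agree at $n$. A multiplier then determines an array $c(n,k)$ of multipliers of an ideal of $B$. After a twist, this array has to converge along the graph of each $f_\mu$. We will choose the functions so that this is very restrictive.

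\subsection{A Luzin family of functions}

Let $\omega_1$ denote the first uncountable ordinal. The next lemma is a version of Luzin's construction \cite{Luz47}.

\begin{lemma} \label{lem:luzin}
There are functions $f_\mu : \N \to \N$ for $\mu < \omega_1$, including all the constant functions, with the following properties.
\begin{enumerate}
\item If $\mu \ne \nu$, then $f_\mu(n) = f_\nu(n)$ for only finitely many $n$.
\item If $X,X' \subseteq \omega_1$ are uncountable and $N \in \N$, then there are $\nu \in X$, $\mu \in X'$ and $n \geq N$ such that $f_\mu$ and $f_\nu$ agree at both $n$ and $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $\mu$, let $f_\mu$ be the constant function with value $\mu$. Suppose that $\mu < \omega_1$ is infinite, and that functions satisfying (1) have been chosen for all smaller ordinals. List these ordinals without repetition as $\nu_0,\nu_1,\ldots$. Choose $0 = n_0 < n_1 < \cdots$ with $n_{k+1} \geq n_k + 2$ such that $f_{\nu_0}(n),\ldots,f_{\nu_k}(n)$ are distinct whenever $n \geq n_k$. Define
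\[ f_\mu(n) = f_{\nu_k}(n) \quad \text{for} \quad n_k \leq n < n_{k+1}. \]
Then $f_\mu(n) \ne f_{\nu_k}(n)$ for $n \geq n_{k+1}$, so (1) is preserved.

For (2), choose $\mu \in X'$ that is larger than infinitely many elements of $X$. In the list used to define $f_\mu$, we have $\nu_k \in X$ for some $k \geq N$. Take $\nu = \nu_k$ and $n = n_k$.
\end{proof}

We fix such a family for the rest of the paper.

\begin{lemma} \label{lem:constant}
Let $Y$ be a separable metrizable space, let $c : \N \times \N \to Y$ be a function, and let $Q$ be either the set of even numbers or the set of odd numbers. Suppose that
\[ y_\mu = \lim_{n \in Q,\ n \to \infty} c(n,f_\mu(n)) \]
exists for every $\mu < \omega_1$. Then there is $y \in Y$ such that $y_\mu = y$ for all but countably many $\mu$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points $y \in Y$ such that every neighbourhood of $y$ contains $y_\mu$ for uncountably many $\mu$. Since $Y$ is second countable, $y_\mu \in Z$ for all but countably many $\mu$. So it suffices to show that $Z$ has at most one point.

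If not, then there are disjoint open sets $O,O' \subseteq Y$, each containing $y_\mu$ for uncountably many $\mu$. Since a countable union of countable sets is countable, there are $N \in \N$ and uncountable sets $X,X' \subseteq \omega_1$ such that
\[ c(n,f_\nu(n)) \in O \quad \text{and} \quad c(n,f_\mu(n)) \in O' \]
for all $\nu \in X$, $\mu \in X'$ and $n \in Q$ with $n \geq N$. By Lemma~\ref{lem:luzin}(2), we can choose such $\nu$, $\mu$ and $n$ with $f_\nu(n) = f_\mu(n)$. This contradicts $O \cap O' = \emptyset$.
\end{proof}

\subsection{The construction}
\label{sec:the_algebra}

Write $D = \bigotimes_{k \geq 1} M_2$. Let $p_0 = 1$, let $p_n = e_{11}^{\otimes n} \otimes 1$ for $n \geq 1$, and let $q_n = p_n - p_{n+1}$. Let $\varphi$ be the product state with $\varphi(p_n) = 1$ for all $n$. By checking on finite tensors, we see that
\begin{equation} \label{eq:excision}
\|p_n d p_n - \varphi(d) p_n\| \to 0 \quad \text{for} \quad d \in D.
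\end{equation}
Choose states $\varphi_n$ on $D$ with $\varphi_n(q_n) = 1$. Since $q_n \leq p_n$, it follows from \eqref{eq:excision} that $\varphi_n \to \varphi$ in the weak* topology. We represent $D$ on the GNS space $K$ of the pure product state that takes the value $1$ on each $e_{22}^{\otimes n} \otimes 1$. This representation is irreducible, and $p_n \to 0$ strongly, so that $\sum_n q_n = 1$ strongly.

Now let $\beta : \Gamma \curvearrowright B$ be an action of a countable group on a separable C*-algebra. Fix a faithful nondegenerate representation $B \subseteq \B(H)$ on a separable Hilbert space, together with a unitary representation $U$ of $\Gamma$ on $H$ such that $\beta_g = \Ad U_g$. For example, a regular representation will do. We identify $B^+$ with $B + \C 1$.

Choose unitaries $u_0 = 1, u_1, u_2, \ldots$ in $B^+$ with dense linear span, and partition $\omega_1$ into uncountable sets $X_0,X_1,\ldots$. For $\mu \in X_j$ and $n \in \N$, let
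\[ u_{\mu,n} = \begin{cases} 1 & \text{if } n \text{ is even}, \\ u_j & \text{if } n \text{ is odd}. \end{cases} \]

Let $\Sigma = \{o\} \sqcup (\Gamma \times \N)$ and $\Delta = \{o\} \sqcup (\Gamma \times \omega_1)$. The group $\Gamma$ acts on both sets, by fixing the point $o$ and by left translation in the first coordinate. Let $\cH = \ell^2(\Sigma) \otimes H \otimes K$. For $\sigma \in \Sigma$, let $T_\sigma : H \otimes K \to \cH$ be the isometry $\xi \mapsto \delta_\sigma \otimes \xi$. We define a unitary representation $\widetilde U$ of $\Gamma$ on $\cH$ by $\widetilde U_g T_\sigma = T_{g\sigma} (U_g \otimes 1)$.

Define operators $V_i : H \otimes K \to \cH$ for $i \in \Delta$ by $V_o = T_o$ and
\[ V_{h,\mu} = \sum_{n \in \N} T_{h,f_\mu(n)} (\beta_h(u_{\mu,n}) \otimes q_n). \]
The summands are partial isometries with initial projections $1 \otimes q_n$ and mutually orthogonal ranges. Hence the sum converges strongly to an isometry. For $\mu \ne \nu$,
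\[ V_{h,\mu}^* V_{h,\nu} = \sum_{\{n \,:\, f_\mu(n) = f_\nu(n)\}} \beta_h(u_{\mu,n}^* u_{\nu,n}) \otimes q_n, \]
and this sum is finite by Lemma~\ref{lem:luzin}(1). All other products $V_i^* V_j$ with $i \ne j$ are zero. So in every case, $V_i^* V_j \in B^+ \otimes D$. It follows that
\[ A = \clspan \{V_i x V_j^* : x \in B \otimes D,\ i,j \in \Delta\} \subseteq \B(\cH) \]
is a C*-algebra, and its density character is at most $\aleph_1$. Since $\widetilde U_g V_i = V_{gi} (U_g \otimes 1)$, the formula $\alpha_g = \Ad \widetilde U_g$ defines an action $\alpha : \Gamma \curvearrowright A$ with
\begin{equation} \label{eq:action}
\alpha_g(V_i x V_j^*) = V_{gi} \, (\beta_g \otimes \id)(x) \, V_{gj}^*.
\end{equation}

\begin{lemma} \label{lem:structure}
The action $\alpha : \Gamma \curvearrowright A$ has the following properties.
\begin{enumerate}
\item The projection $P = V_o V_o^*$ is an invariant full projection in $M(A)$, and $x \mapsto V_o x V_o^*$ is an equivariant isomorphism from $B \otimes D$ onto $PAP$.
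\item The map
\[ I \mapsto J_I = \clspan \{V_i x V_j^* : x \in I \otimes D,\ i,j \in \Delta\} \]
is an equivariant bijection from the ideals of $B$ to the ideals of $A$, and $V_i^* J_I V_j \subseteq I \otimes D$ for all $i,j \in \Delta$.
\item If $B$ acts irreducibly on $H$, then $A$ acts irreducibly on $\cH$.
\item Suppose that $B$ has a dense $\beta$-invariant *-subalgebra $\mathcal{B}$ that is a directed union of finite dimensional *-subalgebras, and that the unitaries $u_j$ are chosen in $\mathcal{B} + \C 1$. Then $A$ is AF.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $PV_o = V_o$ and $PV_i = 0$ for $i \ne o$. Fullness follows from the identity $V_i xy V_j^* = (V_i x V_o^*) P (V_o y V_j^*)$.

For (2), the fullness of $P$ implies that $J \mapsto PJP$ is a bijection from the ideals of $A$ to the ideals of $PAP \cong B \otimes D$. Since $D$ is simple and nuclear, the latter are precisely the ideals $I \otimes D$ for $I \triangleleft B$. Because $V_i^* V_j \in B^+ \otimes D$, the space $J_I$ is an ideal of $A$ with $V_i^* J_I V_j \subseteq I \otimes D$, and $P J_I P = V_o (I \otimes D) V_o^*$. Equivariance follows from \eqref{eq:action}.

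For (3), $B \otimes D$ acts irreducibly, so the weak closure of $A$ contains $V_i \B(H \otimes K) V_j^*$ for all $i,j$. If $f_\mu$ is constant with value $k$, then $V_{h,\mu}$ and $T_{h,k}$ have the same range. So the weak closure contains $T_\sigma \B(H \otimes K) T_\tau^*$ for all $\sigma,\tau \in \Sigma$, and is therefore $\B(\cH)$.

For (4), let $\mathcal{D} \subseteq D$ be the algebra of finite tensors and let $\odot$ denote the algebraic tensor product. The span of the elements $V_i x V_j^*$ with $x \in \mathcal{B} \odot \mathcal{D}$ is a dense *-subalgebra $\mathcal{A} \subseteq A$. Let $\Delta_0 \subseteq \Delta$ and $F_0 \subseteq \mathcal{B} \odot \mathcal{D}$ be finite sets. There is a finite dimensional *-subalgebra $F \subseteq (\mathcal{B} + \C 1) \odot \mathcal{D}$ that contains $F_0$ and all $V_i^* V_j$ with $i,j \in \Delta_0$. Then
\[ \operatorname{span} \{V_i x V_j^* : x \in F \cap (\mathcal{B} \odot \mathcal{D}),\ i,j \in \Delta_0\} \]
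is a finite dimensional *-subalgebra of $\mathcal{A}$. Hence every finite subset of $\mathcal{A}$ lies in a finite dimensional *-subalgebra of $\mathcal{A}$.
\end{proof}

\subsection{Proper outerness}

We will use slices of multipliers. Let $I$ be a C*-algebra, let $\psi$ be a state on $D$ and let $m \in M(I \otimes D)$. There is a multiplier $R_\psi(m) \in M(I)$ determined by
\[ R_\psi(m) b = (\id \otimes \psi)(m (b \otimes 1)), \quad b R_\psi(m) = (\id \otimes \psi)((b \otimes 1) m) \quad \text{for} \quad b \in I. \]
The map $R_\psi$ is a contractive $M(I)$-bimodule map. If $q \in D$ is a projection with $\psi(q) = 1$, then $R_\psi((1 \otimes q) m (1 \otimes q)) = R_\psi(m)$. Since $\id \otimes \varphi_n \to \id \otimes \varphi$ pointwise in norm on $I \otimes D$, we have
\begin{equation} \label{eq:slices}
R_{\varphi_n}(m) \to R_\varphi(m) \quad \text{strictly}.
\end{equation}

The following proposition is the central result of the paper.

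\begin{proposition} \label{prop:properly_outer}
If $g \in \Gamma$ and $\beta_g$ is purely outer, then $\alpha_g$ is properly outer.
\end{proposition}

\begin{proof}
Let $J \triangleleft A$ be a nonzero $\alpha_g$-invariant ideal and let $w \in M(J)$ be a unitary. By Lemma~\ref{lem:structure}(2), $J = J_I$ for a nonzero $\beta_g$-invariant ideal $I \triangleleft B$. We regard $w$ as an operator on $\cH$ that vanishes on the orthogonal complement of $J\cH$. For $\mu < \omega_1$, let
\[ m_\mu = V_{g,\mu}^* \, w \, V_{e,\mu}. \]
For $x \in I \otimes D$,
\[ m_\mu x = V_{g,\mu}^* (w V_{e,\mu} x V_{e,\mu}^*) V_{e,\mu} \in V_{g,\mu}^* J V_{e,\mu} \subseteq I \otimes D, \]
and similarly $x m_\mu \in I \otimes D$. So $m_\mu$ determines a contraction in $M(I \otimes D)$. Let $y_\mu = R_\varphi(m_\mu) \in M(I)$. We claim that $y_\mu = 0$ for all but countably many $\mu$.

Suppose that $f_\mu(n) = k$. By the definition of $V_{h,\mu}$,
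\[ V_{h,\mu} (\beta_h(u_{\mu,n})^* \otimes q_n) = T_{h,k} (1 \otimes q_n) \quad \text{for} \quad h \in \Gamma. \]
Using this with $h = g$ and $h = e$, we obtain
\[ (\beta_g(u_{\mu,n}) \otimes q_n) \, m_\mu \, (u_{\mu,n}^* \otimes q_n) = (1 \otimes q_n) T_{g,k}^* \, w \, T_{e,k} (1 \otimes q_n). \]
The right hand side depends only on $n$ and $k$, and every pair $(n,k)$ arises from some $\mu$. Let $Y$ be the closed unit ball of $M(I)$ with the strict topology. Applying $R_{\varphi_n}$, we obtain a function $c : \N \times \N \to Y$ such that
\[ c(n,f_\mu(n)) = \beta_g(u_{\mu,n}) \, R_{\varphi_n}(m_\mu) \, u_{\mu,n}^* \quad \text{for all} \quad n \in \N,\ \mu < \omega_1. \]
Here elements of $B^+$ are viewed as multipliers of $I$. For $\mu \in X_j$, it follows from \eqref{eq:slices} that
\[ \lim_{n \text{ even}} c(n,f_\mu(n)) = y_\mu \quad \text{and} \quad \lim_{n \text{ odd}} c(n,f_\mu(n)) = \beta_g(u_j) y_\mu u_j^*. \]

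Since $I$ is separable, $Y$ is separable and metrizable. By Lemma~\ref{lem:constant}, there are $y,y' \in Y$ such that these two limits are equal to $y$ and $y'$ respectively for all $\mu$ outside a countable set. Each $X_j$ is uncountable, so
\[ \beta_g(u_j) y u_j^* = y' \quad \text{for all} \quad j \in \N. \]
Taking $j = 0$ gives $y' = y$. Hence $\beta_g(u_j) y = y u_j$ for all $j$, and by linearity and continuity, $\beta_g(b) y = y b$ for all $b \in I$. By Lemma~\ref{lem:intertwiner}, $y = 0$. This proves the claim.

Fix $\mu$ with $y_\mu = 0$ and a positive element $b \in I$ of norm one. The element
\[ z = (\beta_g(b) \otimes 1) m_\mu (b \otimes 1) \in I \otimes D \]
satisfies $(\id \otimes \varphi)(z) = \beta_g(b) y_\mu b = 0$. Approximating $z$ by sums of elementary tensors and applying \eqref{eq:excision}, we see that $\|(1 \otimes p_n) z (1 \otimes p_n)\| \to 0$.

Now let $x_n = V_{e,\mu} (b \otimes p_n) V_{e,\mu}^*$. This is a positive element of $J$ of norm one, and by \eqref{eq:action},
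\[ \alpha_g(x_n) w x_n = V_{g,\mu} (1 \otimes p_n) z (1 \otimes p_n) V_{e,\mu}^* \to 0 \]
in norm. By Lemma~\ref{lem:distance}, $\|\alpha_g|_J - \Ad w\| = 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
If (1) holds, then the action constructed in Section~\ref{sec:the_algebra} satisfies (2) by Lemma~\ref{lem:structure}(1) and Proposition~\ref{prop:properly_outer}. The algebra $A$ has density character at most $\aleph_1$, and $\cH$ is separable.

Conversely, assume (2), and identify $PAP$ with $B \otimes D$. Suppose that for some $g \ne e$, there is a nonzero $\beta_g$-invariant ideal $I \triangleleft B$ and a unitary $v \in M(I)$ with $\beta_g|_I = \Ad v$. The ideal $J \triangleleft A$ generated by $I \otimes D$ is $\alpha_g$-invariant and satisfies $PJP = I \otimes D$. Since $P$ is full, $J$ is the algebra of compact operators on the Hilbert $PJP$-module $JP$. The map $\xi \mapsto \alpha_g(\xi)(v \otimes 1)$ on $JP$ is a surjective module map that preserves inner products, so it defines a unitary $w \in M(J)$. For $\xi,\eta \in JP$,
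\[ w \xi \eta^* w^* = (w\xi)(w\eta)^* = \alpha_g(\xi \eta^*). \]
Hence $\alpha_g|_J = \Ad w$, contradicting the proper outerness of $\alpha_g$.
\end{proof}

\section{The counterexamples}
\label{sec:counterexamples}

In this section we prove Theorems~\ref{thm:quasi_inner} and~\ref{thm:not_simple}. In view of Section~\ref{sec:construction}, what remains is a problem about separable algebras. We need a minimal purely outer action in which some nontrivial group element is implemented by a unitary that is close to the identity on a corner.

\subsection{A separable purely outer action}

The algebra that we use is familiar from Cuntz's description of the stabilization of $\mathcal{O}_\infty$ as a crossed product \cite{Cun77}.

Let $\Omega$ be the countable set of finitely supported functions $s : \Z \to \N$, and let $H = \ell^2(\Omega)$. For $n \in \Z$, splitting the coordinates into those that are at most $n$ and those that are greater than $n$ gives a factorization $H = H_{\leq n} \otimes H_{>n}$. Let
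\[ B_n = \K(H_{\leq n}) \otimes 1, \qquad I_n = \overline{\sum_{k \geq n} B_k}, \qquad B = \overline{\sum_{k \in \Z} B_k}. \]
Since $B_m B_n \subseteq B_{\max(m,n)}$, the space $B$ is a separable C*-algebra and each $I_n$ is an ideal. Let $r_n \in B_n$ be the projection onto the closed span of the vectors $\delta_s$ with $s(k) = 0$ for all $k \leq n$.

For $s \in \Omega$, let
\[ h(s) = \sum_{\{k \,:\, s(k) \text{ is odd}\}} 2^{-k}. \]
Define unitaries $W_t$ for $t \in \Z[1/2]$ and $S$ on $H$ by
\[ W_t \delta_s = \exp(\mathrm{i} t h(s)) \delta_s \quad \text{and} \quad S \delta_s = \delta_{s'}, \quad \text{where} \quad s'(k) = s(k-1). \]
Since $h(s') = h(s)/2$, we have $S W_t S^* = W_{2t}$. So $U_{(t,m)} = W_t S^m$ defines a unitary representation of the amenable group $\Gamma = \Z[1/2] \rtimes \Z$, where $\Z$ acts by multiplication by $2$.

For each $n$, the unitary $W_t$ is a tensor product of unitaries on $H_{\leq n}$ and $H_{>n}$, so it normalizes $B_n$. Also, $S B_n S^* = B_{n+1}$. Hence $\beta_g = \Ad U_g$ defines an action $\beta : \Gamma \curvearrowright B$ with
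\begin{equation} \label{eq:shift}
\beta_{(t,m)}(I_n) = I_{n+m}.
\end{equation}
If $s(k) = 0$ for all $k \leq 1$, then $0 \leq h(s) \leq 1/2$. Therefore
\begin{equation} \label{eq:small}
\|(W_1 - 1) r_1\| \leq 1/2.
\end{equation}

\begin{lemma} \label{lem:seed_algebra}
The algebra $B$ has the following properties.
\begin{enumerate}
\item It has a dense $\beta$-invariant *-subalgebra $\mathcal{B}$ that is the union of an increasing sequence of finite dimensional *-subalgebras.
\item Every nonzero ideal of $B$ contains $I_n$ for some $n$, and acts irreducibly on $H$.
\item For every $n \in \Z$, we have $r_n \notin I_{n+1}$, and $W_t r_n \notin B$ for all $t \in \Z[1/2] \setminus \{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s,s' \in \Omega$, let $e^{(n)}_{s,s'} \in B_n$ be the matrix unit determined by the restrictions of $s$ and $s'$ to $(-\infty,n]$. For $N \in \N$, consider the span of the elements $e^{(n)}_{s,s'}$ such that $|n| \leq N$, and $s$ and $s'$ are supported in $[-N,N]$ and bounded by $N$. The product of two such elements is either zero or another such element, so the span is a finite dimensional *-algebra. These algebras increase with $N$, and their union $\mathcal{B}$ is dense in $B$. Conjugation by $W_t$ multiplies each matrix unit by a scalar, and conjugation by $S$ permutes the matrix units. This proves (1).

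For (2), let $I$ be a nonzero ideal. The algebra $B$ is the closure of the increasing union of the C*-subalgebras $C_n = \overline{B_{-n} + \cdots + B_n}$, so $I \cap C_n \ne 0$ for some $n$. Now $C_n = C \otimes 1$ for a C*-algebra $C \subseteq \B(H_{\leq n})$ that contains the compact operators. Every nonzero ideal of $C$ contains the compact operators, so $B_n \subseteq I$. For $k \geq n$, we have $0 \ne B_n B_k \subseteq I \cap B_k$, and $B_k$ is simple. Hence $I_n \subseteq I$. As $k \to \infty$, the operators $e^{(k)}_{s,s'}$ converge strongly to the rank one operator that sends $\delta_{s'}$ to $\delta_s$, so $I_n$ acts irreducibly.

For (3), let $\xi_j = \delta_{s_j}$, where $s_j$ takes the value $j$ at $n+1$ and vanishes elsewhere. If $b \in B_k$ with $k \leq n$, then $\langle b \xi_j, \xi_j \rangle$ is independent of $j$. If $b \in B_k$ with $k > n$, then $\langle b \xi_j, \xi_j \rangle \to 0$ by compactness. So the sequence $\langle b \xi_j, \xi_j \rangle$ converges for every $b \in B$, and it converges to $0$ for $b \in I_{n+1}$. Since $r_n \xi_j = \xi_j$, we have $r_n \notin I_{n+1}$. The sequence $\langle W_t r_n \xi_j, \xi_j \rangle$ alternates between $1$ and $\exp(\mathrm{i} t 2^{-n-1})$. These values are distinct when $t$ is a nonzero rational number, so $W_t r_n \notin B$.
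\end{proof}

\begin{proposition} \label{prop:seed}
The action $\beta : \Gamma \curvearrowright B$ is minimal, and $\beta_g$ is purely outer for every $g \ne e$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:seed_algebra}(2) and \eqref{eq:shift}, a nonzero $\Gamma$-invariant ideal contains every $I_n$, and hence equals $B$.

Let $g = (t,m)$, and suppose that $\beta_g|_I = \Ad v$ for a nonzero $\beta_g$-invariant ideal $I$ and a unitary $v \in M(I)$. Choose $n$ with $I_n \subseteq I$. Inner automorphisms preserve ideals, so $I_n = I_{n+m}$. The ideals $I_k$ are strictly decreasing by Lemma~\ref{lem:seed_algebra}(3), so $m = 0$.

Since $I$ acts irreducibly, we can regard $v$ as a unitary on $H$. The unitary $v^* W_t$ commutes with $I$, and so is a scalar. Hence $W_t r_n \in \C v r_n \subseteq B$, and Lemma~\ref{lem:seed_algebra}(3) gives $t = 0$.
\end{proof}

\subsection{The nonseparable actions}

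We now apply the construction of Section~\ref{sec:the_algebra} to $B \subseteq \B(H)$ and $U$, choosing the unitaries $u_j$ in $\mathcal{B} + \C 1$. By Lemma~\ref{lem:structure} and Propositions~\ref{prop:properly_outer} and~\ref{prop:seed}, the result is a minimal properly outer action $\alpha = \Ad \widetilde U$ of $\Gamma$ on an AF algebra $A$ that acts irreducibly on the separable Hilbert space $\cH$.

Let $g_0 = (1,0) \in \Gamma$ and let $r = V_o (r_1 \otimes 1) V_o^*$. Then $r$ is a nonzero projection in $A$, and by \eqref{eq:small},
\begin{equation} \label{eq:small_A}
\|(\widetilde U_{g_0} - 1) r\| \leq 1/2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:not_simple}]
Since $\Gamma$ is amenable, the inclusion $A \subseteq \B(\cH)$ and the representation $\widetilde U$ integrate to a representation $\rho$ of $A \rtimes_{\alpha,\lambda} \Gamma$ that is faithful on $A$. The element $x = \lambda_{g_0} r - r$ satisfies $\|x\| \geq \|E(x)\| = 1$, whereas $\|\rho(x)\| \leq 1/2$ by \eqref{eq:small_A}. So $\rho$ is not isometric, and its kernel is a nonzero proper ideal. The algebra $A$ is nonseparable by \cite[Theorem~7.2]{OP82}, so its density character is exactly $\aleph_1$.
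\end{proof}

For Theorem~\ref{thm:quasi_inner}, we map the implementing unitary into the injective envelope by a bimodule map, as in the proof of \cite[Lemma~3.5]{KU24}.

\begin{proof}[Proof of Theorem~\ref{thm:quasi_inner}]
We show that the unital AF algebra $A^+ = A + \C 1$ and its automorphism $\gamma = \Ad \widetilde U_{g_0}$ have the required properties.

Let $n \ne 0$, let $J \triangleleft A^+$ be a nonzero $\gamma^n$-invariant ideal and let $w \in M(J)$ be a unitary. Then $J \cap A$ is a nonzero $\gamma^n$-invariant ideal of $A$, and $w$ restricts to a unitary multiplier of it. Since $\alpha_{g_0}^n$ is properly outer, $\|\gamma^n|_J - \Ad w\| = 2$. So $\gamma^n$ is properly outer.

By injectivity, there is a unital completely positive map $\psi : \B(\cH) \to I(A)$ that is the identity on $A^+$. It is an $A^+$-bimodule map, so $y = \psi(\widetilde U_{g_0})$ satisfies $ya = \gamma(a) y$ for $a \in A^+$. By \eqref{eq:small_A}, $\|yr - r\| \leq 1/2$, so $y \ne 0$. The elements $y^*y$ and $yy^*$ commute with the prime algebra $A$, and hence are scalars by (I2). Therefore $y/\|y\|$ is a unitary in $I(A)$ that implements $\gamma$ on $A^+$. By uniqueness of the extension, it implements $\gamma$ on $I(A)$. Hence $\gamma$ is quasi-inner.

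Finally, the representation of $A^+ \rtimes_{\gamma,\lambda} \Z$ on $\cH$ determined by $\widetilde U_{g_0}$ is faithful on $A^+$. As in the previous proof, \eqref{eq:small_A} shows that its kernel is nonzero.
\end{proof}

\begin{remark}
By \eqref{eq:small}, the automorphism $\beta_{g_0} \otimes \id$ of the separable algebra $B \otimes D$ is also quasi-inner, by the argument just given. It is therefore not properly outer by \cite[Theorem~6.6]{OP82}. Thus proper outerness does not pass to invariant full corners, and in particular it is not a Morita invariant.
\end{remark}

\begin{remark}
The algebra in Theorem~\ref{thm:not_simple} is the closure of an increasing union of proper ideals, so it is non-unital, and adjoining a unit destroys minimality. We do not know whether there is a counterexample to Problem~\ref{problem:main}(2) in which $A$ is unital.
\end{remark}

\section{When proper outerness is sufficient}
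\label{sec:positive}

\subsection{Conditions on the group}

Here we prove Theorem~\ref{thm:groups}. Two of the implications follow from known results, and the third is obtained by inducing the example in Theorem~\ref{thm:quasi_inner}.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Kwa\'sniewski and Meyer \cite{KM18} show that an action of a finite group on an arbitrary C*-algebra is freely acting if every nontrivial element acts by a purely outer automorphism. Applying this to the cyclic subgroups of $\Gamma$ shows that (1) implies (2). Every freely acting action has the intersection property, by Kishimoto's argument \cite{Kis81} (see also \cite{KM18}). So (2) implies (3).

Now suppose that $\Gamma$ has a subgroup $\Lambda \cong \Z$. Let $\alpha : \Lambda \curvearrowright A$ be the action from Theorem~\ref{thm:quasi_inner}, and let $\gamma : \Gamma \curvearrowright C$ be the induced action. Thus $C$ is the $c_0$-direct sum of copies $A_s$ of $A$ indexed by $s \in \Gamma/\Lambda$, we have $\gamma_g(A_s) = A_{gs}$, and the action of the stabilizer of $s$ on $A_s$ is conjugate to $\alpha$.

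We claim that $\gamma$ is properly outer. Let $g \ne e$, let $J \triangleleft C$ be a nonzero $\gamma_g$-invariant ideal and let $w \in M(J)$ be a unitary. Choose $s$ with $J \cap A_s \ne 0$. If $gs = s$, then restricting to $J \cap A_s$ shows that $\|\gamma_g|_J - \Ad w\| = 2$. If $gs \ne s$, then $\gamma_g(x) w x \in A_{gs} A_s = 0$ for all $x \in J \cap A_s$, and Lemma~\ref{lem:distance} gives the same conclusion.

Identify $A$ with the summand at the trivial coset, and let $p$ be its unit. The corner $p (C \rtimes_{\gamma,\lambda} \Gamma) p$ is the closed span of $\{a \lambda_h : a \in A,\ h \in \Lambda\}$, which is a copy of $A \rtimes_{\alpha,\lambda} \Lambda$. It has a nonzero ideal $\cJ$ with $\cJ \cap A = 0$. The ideal $\cJ'$ of $C \rtimes_{\gamma,\lambda} \Gamma$ generated by $\cJ$ satisfies $p \cJ' p = \cJ$. So $\cJ' \cap C$ is a $\Gamma$-invariant ideal of $C$ that intersects $A$ trivially, and is therefore zero. Hence $\gamma$ does not have the intersection property, and (3) implies (1).
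\end{proof}

\subsection{Conditions on the algebra}

Finally, we prove Theorem~\ref{thm:sigma_unital}. We will produce an ideal of the crossed product from (I3), in the way that Kennedy and Ursu do for quasi-inner automorphisms in \cite[Section~4]{KU24}. This gives local approximations to the implementing unitary. The role of $\sigma$-unitality is to assemble them into a multiplier, by means of the following result of Brown \cite{Bro77} (see \cite[Lemma~7.3]{Lan95}): if $J$ is a $\sigma$-unital C*-algebra, then every full Hilbert $J$-module contains a sequence $(\xi_n)$ such that $\sum_n \langle \xi_n,\xi_n \rangle = 1$ strictly in $M(J)$.

\begin{proposition} \label{prop:approximate}
Let $\alpha$ be an automorphism of a C*-algebra $A$ that is not freely acting, and let $0 < \varepsilon < 1$. There is a nonzero $\alpha$-invariant ideal $J_\varepsilon \triangleleft A$ with the following property. For every nonzero $\sigma$-unital $\alpha$-invariant ideal $J \subseteq J_\varepsilon$, there is a unitary $w \in M(J)$ with $\|\alpha|_J - \Ad w\| \leq 4\varepsilon$.
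\end{proposition}

\begin{proof}
By (I1), there is a nonzero invariant central projection $p \in I(A)$ and a unitary $u \in I(A)p$ such that $\alpha = \Ad u$ on $I(A)p$. In particular, $\alpha(u) = u$. Write $\lambda$ for the unitary in $I(A) \rtimes_{\alpha,\lambda} \Z$ that implements $\alpha$. Then $z = u^* \lambda$ is a central unitary in the summand $p(I(A) \rtimes_{\alpha,\lambda} \Z)$, and $E(z^n) = 0$ for $n \ne 0$.

Choose a nonzero continuous function $f \geq 0$ on $\T$ that is supported in $\{\zeta : |\zeta - 1| \leq \varepsilon\}$. Then $E(f(z)) = (\int_\T f) p \ne 0$. By (I3), the ideal generated by $f(z)$ intersects $A^+ \rtimes_{\alpha,\lambda} \Z$ in a nonzero ideal $\cJ$. For $x \in \cJ$, we have $x = px$ and
\begin{equation} \label{eq:near_one}
x^* (z - p)(z - p)^* x \leq \varepsilon^2 x^* x.
\end{equation}

Let $\cE$ be the Hilbert $A^+$-module obtained by completing $\cJ$ with respect to the inner product $\langle x,y \rangle = E(x^*y)$. The map $x \mapsto x \lambda^*$ extends to an isometric bijection $\theta$ of $\cE$ with $\langle \theta\xi, \theta\eta \rangle = \alpha(\langle \xi,\eta \rangle)$. For $x \in \cJ$,
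\[ \langle x, \theta x \rangle u - \langle x,x \rangle = E(x^* x z^*) - E(x^*x) = E(x^* (z - p)^* x). \]
So by \eqref{eq:near_one} and the Cauchy--Schwarz inequality,
\begin{equation} \label{eq:local}
\Big\| \sum_{n \leq N} \langle \xi_n, \theta\xi_n \rangle - \sum_{n \leq N} \langle \xi_n, \xi_n \rangle u^* \Big\| \leq \varepsilon \Big\| \sum_{n \leq N} \langle \xi_n,\xi_n \rangle \Big\|
\end{equation}
for finite families in $\cJ$, and by continuity for finite families in $\cE$.

Let $J_\varepsilon = A \cap \clspan \langle \cE,\cE \rangle$. This is a nonzero $\alpha$-invariant ideal of $A$ that is contained in $I(A)p$. Let $J \subseteq J_\varepsilon$ be as in the statement. Then $\cE J$ is a full Hilbert $J$-module, so it contains a sequence $(\xi_n)$ such that the elements $e_N = \sum_{n \leq N} \langle \xi_n,\xi_n \rangle$ increase strictly to $1$ in $M(J)$. Let $v_N = \sum_{n \leq N} \langle \xi_n, \theta\xi_n \rangle \in J$. By the Cauchy--Schwarz inequality, $\|v_N\| \leq 1$, and for $a \in J$ and $N' \leq N$,
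\begin{align*}
\|a (v_N - v_{N'})\|^2 &\leq \|a (e_N - e_{N'}) a^*\|, \\
\|(v_N - v_{N'}) a\|^2 &\leq \|a^* \alpha(e_N - e_{N'}) a\|.
\end{align*}
Hence $v_N$ converges strictly to a contraction $v \in M(J)$.

By \eqref{eq:local}, $\|v_N - e_N u^*\| \leq \varepsilon$. For $a \in J$, we have $a e_N u^* \to a u^*$ and $e_N u^* a = e_N \alpha^{-1}(a) u^* \to u^* a$ in norm. Therefore
\begin{equation} \label{eq:v}
\|av - au^*\| \leq \varepsilon \|a\| \quad \text{and} \quad \|va - u^*a\| \leq \varepsilon \|a\|.
\end{equation}
In particular, $\|va\|$ and $\|av\|$ are at least $(1-\varepsilon)\|a\|$, which implies $|v| \geq 1 - \varepsilon$ and $|v^*| \geq 1 - \varepsilon$. So $v$ is invertible, and the unitary $v_0 = v|v|^{-1}$ satisfies $\|v_0 - v\| \leq \varepsilon$. Since $u^* \alpha(a) = a u^*$, it follows from \eqref{eq:v} that $\|v_0 \alpha(a) - a v_0\| \leq 4 \varepsilon \|a\|$. We can take $w = v_0^*$.
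\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma_unital}]
A freely acting automorphism of any C*-algebra is properly outer (see e.g.\ \cite{PSZ23}).

Conversely, suppose that $\alpha$ is not freely acting, and apply Proposition~\ref{prop:approximate} with $\varepsilon = 1/4$. By hypothesis, $J_\varepsilon$ contains a nonzero $\sigma$-unital ideal $J_0$. The ideal $J = \overline{\sum_{n \in \Z} \alpha^n(J_0)}$ is $\sigma$-unital, $\alpha$-invariant and contained in $J_\varepsilon$. So there is a unitary $w \in M(J)$ with $\|\alpha|_J - \Ad w\| \leq 1$, and $\alpha$ is not properly outer.
\end{proof}

\begin{thebibliography}{Ham85}

\bibitem[AH26]{AH26} M.~B. Asadi and Z.~Hassanpour-Yakhdani, \emph{The universal frame characterization of C*-algebras}, arXiv:2611.32953.

\bibitem[AS94]{AS94} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete C*-dynamical systems}, Proc. Edinburgh Math. Soc. (2) \textbf{37} (1994), 119--124.

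\bibitem[BK17]{BK17} T.~Bice and P.~Koszmider, \emph{A note on the Akemann--Doner and Farah--Wofsey constructions}, Proc. Amer. Math. Soc. \textbf{145} (2017), 681--687.

\bibitem[Bro77]{Bro77} L.~G. Brown, \emph{Stable isomorphism of hereditary subalgebras of C*-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem[Cun77]{Cun77} J.~Cuntz, \emph{Simple C*-algebras generated by isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem[Ell80]{Ell80} G.~A. Elliott, \emph{Some simple C*-algebras constructed as crossed products with discrete outer automorphism groups}, Publ. Res. Inst. Math. Sci. \textbf{16} (1980), 299--311.

\bibitem[GK18]{GK18} S.~Ghasemi and P.~Koszmider, \emph{An extension of compact operators by compact operators with no nontrivial multiplier projections}, J. Noncommut. Geom. \textbf{12} (2018), 1503--1529.

\bibitem[GU23]{GU23} S.~Geffen and D.~Ursu, \emph{Simplicity of crossed products by FC-hypercentral groups}, arXiv:2304.07852.

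\bibitem[Ham79]{Ham79} M.~Hamana, \emph{Injective envelopes of C*-algebras}, J. Math. Soc. Japan \textbf{31} (1979), 181--197.

\bibitem[Ham81]{Ham81} M.~Hamana, \emph{Regular embeddings of C*-algebras in monotone complete C*-algebras}, J. Math. Soc. Japan \textbf{33} (1981), 159--183.

\bibitem[Ham85]{Ham85} M.~Hamana, \emph{Injective envelopes of C*-dynamical systems}, Tohoku Math. J. (2) \textbf{37} (1985), 463--487.

\bibitem[Kis81]{Kis81} A.~Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple C*-algebras}, Comm. Math. Phys. \textbf{81} (1981), 429--435.

\bibitem[Kis82]{Kis82} A.~Kishimoto, \emph{Freely acting automorphisms of C*-algebras}, Yokohama Math. J. \textbf{30} (1982), 39--47.

\bibitem[KM18]{KM18} B.~K. Kwa\'sniewski and R.~Meyer, \emph{Aperiodicity, topological freeness and pure outerness: from group actions to Fell bundles}, Studia Math. \textbf{241} (2018), 257--303.

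\bibitem[KM26]{KM26} B.~K. Kwa\'sniewski and R.~Meyer, \emph{C*-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem[KU24]{KU24} M.~Kennedy and D.~Ursu, \emph{Intermediate subalgebras for reduced crossed products of discrete groups}, arXiv preprint, 2024.

\bibitem[Lan95]{Lan95} E.~C. Lance, \emph{Hilbert C*-modules: a toolkit for operator algebraists}, London Math. Soc. Lecture Note Ser., vol. 210, Cambridge University Press, 1995.

\bibitem[Li10]{Li10} H.~Li, \emph{A Hilbert C*-module admitting no frames}, Bull. Lond. Math. Soc. \textbf{42} (2010), 388--394.

\bibitem[Luz47]{Luz47} N.~N. Luzin, \emph{On subsets of the series of natural numbers}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{11} (1947), 403--410.

\bibitem[OP82]{OP82} D.~Olesen and G.~K. Pedersen, \emph{Applications of the Connes spectrum to C*-dynamical systems, III}, J. Funct. Anal. \textbf{45} (1982), 357--390.

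\bibitem[PSZ23]{PSZ23} D.~R. Pitts, R.~R. Smith and V.~Zarikian, \emph{Norming in discrete crossed products}, arXiv:2307.15571.

\bibitem[Rie80]{Rie80} M.~A. Rieffel, \emph{Actions of finite groups on C*-algebras}, Math. Scand. \textbf{47} (1980), 157--176.

\end{thebibliography}

\end{document}
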